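# A short proof of the large-time asymptotics for the generalized KP–Burgers equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Fukuda's theorem on the $t^{-7/4}$ decay and the asymptotic profile of small solutions to the generalized Kadomtsev–Petviashvili–Burgers equation. The nonlinear estimates come from one energy inequality, and the profile from one application of dominated convergence. Only the existence of the solution is quoted from the literature on this equation. The proof also extends the region of validity of the profile from $|y|=o(t^{3/4})$ to $|y|=o(t^{5/4})$, which is optimal when the exponent $p$ is odd.

## 1. Introduction

Let $p\ge1$ be an integer, $\nu>0$ and $\varepsilon=\pm1$. We consider real solutions of

$$
u_t+u^pu_x+u_{xxx}+\varepsilon\partial_x^{-1}u_{yy}-\nu u_{xx}=0,\qquad u|_{t=0}=u_0,\qquad (x,y)\in\mathbb R^2,
$$

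where $\partial_x^{-1}$ is the Fourier multiplier $(i\xi)^{-1}$. Write $\|\cdot\|_q$ for the norm of $L^q(\mathbb R^2)$, and $\|\cdot\|=\|\cdot\|_2$. Let $X^3=\{f\in H^3:\partial_x^{-1}f\in H^3\}$ with its natural norm. Set

$$
w=\partial_x^{-1}u,\qquad w_0=\partial_x^{-1}u_0,\qquad F=\frac{u^{p+1}}{p+1},
$$

$$
B=\|u_0\|_{H^1}^2+\|\partial_x^2u_0\|^2+\|\partial_yw_0\|^2,\qquad
E_0=\sqrt B+\|u_0\|_1+\|xu_0\|_1+\|w_0\|^2 .
$$

Let $S(t)$ be the Fourier multiplier $\exp\big(-\nu t\xi^2+it\xi^3-i\varepsilon t\eta^2/\xi\big)$. Molinet [M] proved that if $u_0\in X^3$ and $B$ is sufficiently small, there is a unique global mild solution:

$$
u\in C([0,\infty);X^3),\qquad u(t)=S(t)u_0-\int_0^t\partial_xS(t-s)F(s)\,ds. \tag{1}
$$

We use no property of $u$ other than (1).

The asymptotic profile is $\mathcal N_0\,\partial_xK$, where

$$
\mathcal N_0=-\int_{\mathbb R^2}xu_0\,dx\,dy-\int_0^\infty\!\!\int_{\mathbb R^2}F\,dx\,dy\,dt,
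$$

$$
K(x,y,t)=\frac{t^{-5/4}}{4\pi^{3/2}\nu^{3/4}}\int_0^\infty \tau^{-1/4}e^{-\tau}\cos\Big(\theta\sqrt{\frac\tau\nu}-\frac{\pi\varepsilon}4\Big)\,d\tau,
\qquad
\theta=\frac1{\sqrt t}\Big(x+\frac{\varepsilon y^2}{4t}\Big).
$$

**Theorem.** *There are constants $\beta\in(0,1]$ and $C>0$, depending only on $\nu$, with the following property. Suppose that $u_0\in X^3$, $(1+|x|)u_0\in L^1$ and $B\le\beta$, and let $u$ satisfy (1). Then the integrals defining $\mathcal N_0$ converge absolutely, and the following hold.*

**(i)** *For all $t\ge0$,*
$$\|u(t)\|_\infty\le CE_0(1+t)^{-7/4}.$$

**(ii)** *For every positive function $r(t)=o(t^{5/4})$,*
$$\lim_{t\to\infty}t^{7/4}\sup_{x\in\mathbb R,\ |y|\le r(t)}|u-\mathcal N_0\partial_xK|(x,y,t)=0.$$

**(iii)** *There is a function $R$ with $\lim_{t\to\infty}t^{7/4}\|R(t)\|_\infty=0$ such that, for all $(x,y)\in\mathbb R^2$ and $t>0$,*
$$|u-\mathcal N_0\partial_xK|(x,y,t)\le E_0^p\,y^2t^{-13/4}+R(x,y,t).$$

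### Previous results

For small $B$ and $w_0,\partial_y^3w_0\in L^1$, Molinet [M] obtained the decay rates $t^{-7/4}$ for $p\ge2$ and $t^{-3/2}$ for $p=1$ (see the account in [F, §1]). Fukuda and Hirayama [FH] computed $K$ and proved a matching lower bound when $p\ge2$ and the amplitude is nonzero.

The best previous result is Fukuda's [F, Theorem 1.1], which has the same hypotheses as the theorem above. It gives:

- statement (i), with a constant allowed to depend on norms of the data;
- statement (ii), for $r(t)=o(t^{3/4})$;
- statement (iii), with a constant in front of $E_0^p$ and an extra error term $t^{-7/4}\omega(|y|t^{-3/2})$, where $\omega\ge0$ is bounded and $\omega(0+)=0$.

Our statement therefore contains Fukuda's, with $\omega\equiv0$. The only earlier proof I know is the one in [F].

### What is new

The main contribution is a simpler proof of both parts of Fukuda's theorem.

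*Decay.* The proof in [F] imports two a priori estimates from [M], one of them in $X^3$. It then runs separate energy arguments to control $w$ and to show $\|u\|+\|u_y\|=o(t^{-1/2})$. We observe that $w$, $w_y$ and $u_y$ satisfy the same energy inequality, and this inequality replaces all of those steps.

*Profile.* The proof in [F] treats the linear and nonlinear terms separately. It removes $u_{xxx}$ by a Taylor expansion, and then expands successively in $x$, $t$ and $y$, using several cut-offs, a lemma from [FH] and a Dollard-type decomposition. We regard $w_0$ and $-F$ together as one finite measure on space-time, of total mass $\mathcal N_0$, and pass to the limit once.

The data-independent constant, the removal of $\omega$ and the exponent $5/4$ are by-products. Section 6, which is not needed for the theorem, shows that this exponent is sharp for odd $p$.

Several ingredients are known, and we reprove them. The kernel formula (2) comes from [FH], and the bound (3) from [M]. Estimate (5) is a multiplicative form of [F, Lemma 2.12]. Energy estimates for $w$, $w_y$ and $u_y$ go back to [M]. Inequality (10) is a case of the anisotropic inequality of Cao and Wu [CW]. The splitting at time $t/2$ and the weighted supremum in Section 4 are standard and are also used in [F].

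Below, $C$ and the constants implicit in $\lesssim$ depend only on $\nu$.

## 2. The linear flow

For fixed $\xi\ne0$, the multiplier $e^{-i\varepsilon t\eta^2/\xi}$ is a free Schrödinger propagator in $y$, with kernel

$$\Big(\frac{|\xi|}{4\pi t}\Big)^{1/2}e^{-i\pi\varepsilon\operatorname{sgn}\xi/4}\,e^{i\varepsilon\xi y^2/(4t)}.$$

Invert the Fourier transform in $x$ and use Fubini's theorem. For $f\in L^1\cap L^2$ and $t>0$ we get $\partial_xS(t)f=G(t)*f$, where

$$
G(x,y,t)=\frac1{\sqrt t}\int_{\mathbb R}a(\xi)\,e^{-\nu t\xi^2+it\xi^3+i\xi\left(x+\frac{\varepsilon y^2}{4t}\right)}d\xi,
\qquad
a(\xi)=\frac{i\xi|\xi|^{1/2}}{4\pi^{3/2}}e^{-i\pi\varepsilon\operatorname{sgn}\xi/4}. \tag{2}
$$

Taking absolute values gives

$$\|G(t)\|_\infty\lesssim t^{-7/4}. \tag{3}$$

The substitution $\tau=\nu\xi^2$ in the definition of $K$, followed by differentiation in $x$, gives

$$t^{7/4}\partial_xK(x,y,t)=\int_{\mathbb R}a(\xi)\,e^{i\theta\xi}\,e^{-\nu\xi^2}\,d\xi. \tag{4}$$

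We need two more bounds. For $f\in H^1$ and $\lambda>0$, Cauchy–Schwarz with the weight $\lambda^2+\eta^2$ gives

$$
\Big(\iint|\xi|e^{-\nu t\xi^2}|\hat f|\,d\xi\,d\eta\Big)^2\lesssim t^{-3/2}\lambda^{-1}\big(\lambda^2\|f\|^2+\|f_y\|^2\big).
$$

Optimizing in $\lambda$, we obtain

$$\|\partial_xS(t)f\|_\infty\lesssim t^{-3/4}\|f\|^{1/2}\|f_y\|^{1/2}. \tag{5}$$

Since $(1+\xi^4+\eta^2)^{-1}$ is integrable on $\mathbb R^2$, Cauchy–Schwarz also gives

$$\|S(t)u_0\|_\infty\lesssim\|\hat u_0\|_1\lesssim\sqrt B\qquad(t\ge0). \tag{6}$$

## 3. The energy inequality

**Lemma.** *If $\beta$ is small enough, then $\|u(t)\|$ is nonincreasing, $|u|\le1$, and*

$$\sup_{t\ge0}\|u(t)\|_\infty\lesssim\sqrt B,\qquad \int_0^\infty\|u(t)\|^2dt\lesssim\|w_0\|^2. \tag{7}$$

*Moreover, for $0\le t_0<t$,*

$$
\int_{t_0}^t\|\partial_xS(t-s)F(s)\|_\infty\,ds\lesssim B^{1/4}\|u(t_0)\|^{1/2}\sup_{t_0\le s\le t}\|u(s)\|_\infty. \tag{8}
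$$

*Proof.* The functions $w$, $u$ and $F$ belong to $C([0,\infty);H^3)$, and (1) gives

$$w(t)=S(t)w_0-\int_0^tS(t-s)F(s)\,ds.$$

Hence, for $D\in\{1,\partial_x,\partial_y,\partial_x\partial_y\}$, the function $f=Dw$ satisfies

$$\frac d{dt}\|f\|^2+2\nu\|f_x\|^2=-2\int_{\mathbb R^2}f\,DF. \tag{9}$$

To justify (9), restrict the frequencies to a compact subset of $\{\xi\neq0\}$. There the symbol of the generator of $S$ is bounded and has real part $-\nu\xi^2$, so the identity holds. Integrate it in time and let the subset exhaust $\{\xi\ne0\}$.

For $f=w_x=u$, the right side of (9) is $-2\int u^{p+1}u_x=0$. Thus $\|u(t)\|$ is nonincreasing and $\|u(t)\|^2\le B\le1$.

For the other three choices, $f=w,\ w_y,\ u_y$, we have

$$\int f\,DF=c\int u^pff_x,\qquad\text{with } c=\tfrac1{p+1},\ 1,\ -1\ \text{ respectively}.$$

The last case uses one integration by parts in $x$. To estimate this integral, recall that $\|h\|_{L^\infty(\mathbb R)}^2\le\|h\|_{L^2(\mathbb R)}\|h'\|_{L^2(\mathbb R)}$. Applied in $y$, this gives $\sup_y\|u\|_{L^2_x}^2\le\|u\|\|u_y\|$. Applying it to $f$ in $x$, and then Hölder's inequality in $y$, we find

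$$
\int_{\mathbb R^2}|uff_x|\le\int_{\mathbb R}\|u\|_{L^2_x}\|f\|_{L^2_x}^{1/2}\|f_x\|_{L^2_x}^{3/2}\,dy
\le\big(\|u\|\|u_y\|\|f\|\big)^{1/2}\|f_x\|^{3/2}. \tag{10}
$$

Now consider the continuous function

$$A(t)=\|u(t)\|_\infty+\int_0^t\|u_y(s)\|^2ds,$$

and suppose that $A\le1$ on an interval $[0,T]$. There $|u|^p\le|u|$, so (9), (10) and Young's inequality give

$$\frac d{dt}\|f\|^2+\nu\|f_x\|^2\le C\|u_y\|^2\|f\|^2,\qquad f\in\{w,\ w_y,\ u_y\}.$$

Since $\int_0^T\|u_y\|^2\le1$, Gronwall's lemma yields

$$\|f(t)\|^2+\int_s^t\|f_x(\tau)\|^2d\tau\lesssim\|f(s)\|^2\qquad(0\le s\le t\le T).$$

Take $f=w$ and $f=w_y$ with $s=0$. Then take $f=u_y$ and integrate over $s\in[0,t]$. The results are

$$
\int_0^t\|u\|^2\lesssim\|w_0\|^2,\qquad
\int_0^t\|u_y\|^2\lesssim B,\qquad
t\|u_y(t)\|^2\lesssim\int_0^t\|u_y\|^2\lesssim B. \tag{11}
$$

Because $|F|\le u^2$ and $|F_y|\le|u||u_y|$, (5) and (11) give

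$$\|\partial_xS(t-s)F(s)\|_\infty\lesssim(t-s)^{-3/4}s^{-1/4}\,B^{1/4}\|u(s)\|^{1/2}\|u(s)\|_\infty .$$

The integral $\int_0^t(t-s)^{-3/4}s^{-1/4}ds$ is finite and independent of $t$. This proves (8) for $t\le T$.

By (1), (6), (11) and (8) with $t_0=0$, we have $A\le C_1\sqrt B$ on $[0,T]$, where $C_1$ depends only on $\nu$. By (6), we may choose $C_1$ so that $A(0)\le C_1\sqrt B$ holds unconditionally. Take $\beta$ with $C_1\sqrt\beta\le\frac12$. Then there is no first time at which $A$ equals $1$. So $T$ is arbitrary, and the lemma follows. ∎

## 4. Decay: proof of (i)

For almost every $y$, the function $w_0(\cdot,y)$ lies in $H^1(\mathbb R)$, so it vanishes at $\pm\infty$, and its derivative $u_0(\cdot,y)$ is integrable. Therefore

$$w_0(x,y)=\int_{-\infty}^xu_0(z,y)\,dz=-\int_x^\infty u_0(z,y)\,dz.$$

Use the first formula for $x<0$ and the second for $x>0$. Fubini's theorem gives $\|w_0\|_1\le\|xu_0\|_1$ and $\int w_0=-\int xu_0$.

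On $\Omega=\mathbb R^2\times[0,\infty)$ define the signed measure

$$d\mu=w_0(x',y')\,dx'dy'\,\delta_0(ds)-F(x',y',s)\,dx'dy'ds,$$

where $\delta_0$ is the Dirac mass at $s=0$. By (7) and $|F|\le u^2$, the function $F$ is integrable on $\Omega$, and

$$|\mu|(\Omega)\lesssim E_0,\qquad \mu(\Omega)=\mathcal N_0. \tag{12}$$

Since $S(t)u_0=\partial_xS(t)w_0$, formula (1) reads $u=I+J$ for $t>0$, where

$$
I(x,y,t)=\int_{\{s\le t/2\}}G(x-x',y-y',t-s)\,d\mu,\qquad
J(t)=-\int_{t/2}^t\partial_xS(t-s)F(s)\,ds.
$$

Both terms are continuous in $(x,y)$, so this identity holds pointwise.

Let $M(t)=\sup_{0\le s\le t}s^{7/4}\|u(s)\|_\infty$, which is finite. By (3), (12) and (8),

$$
t^{7/4}\|I(t)\|_\infty\lesssim E_0,\qquad
t^{7/4}\|J(t)\|_\infty\lesssim B^{1/4}\|u(t/2)\|^{1/2}M(t). \tag{13}
$$

Hence $M(t)\le CE_0+C\sqrt B\,M(t)$. After decreasing $\beta$, we get $M(t)\lesssim E_0$ for all $t$. Together with $\|u(t)\|_\infty\lesssim\sqrt B\le E_0$, this proves (i).

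## 5. The profile: proof of (ii) and (iii)

The function $\|u(t)\|$ is nonincreasing and square integrable, so it tends to $0$. By (13),

$$t^{7/4}\|J(t)\|_\infty\to0. \tag{14}$$

It remains to treat $I$. For $s\le t/2$ put $\rho=1-s/t\in[\frac12,1]$. The substitution $\xi\mapsto\xi/\sqrt t$ in (2) gives the exact formula

$$t^{7/4}G(x-x',y-y',t-s)=\int_{\mathbb R}a(\xi)\,e^{i\theta\xi}\,\Phi\,d\xi, \tag{15}$$

where $\theta=\theta(x,y,t)$ is as before and

$$
\Phi=\rho^{-1/2}\exp\Big(-\nu\rho\xi^2+\frac{i\rho\xi^3}{\sqrt t}+i\xi\Delta\Big),\qquad
\Delta=-\frac{x'}{\sqrt t}+\frac{\varepsilon}{4\rho}\Big(\frac{s\,y^2}{t^{5/2}}+\frac{y'^2-2yy'}{t^{3/2}}\Big).
$$

Set $\Phi=0$ for $s>t/2$. By (4), (12) and (15),

$$
t^{7/4}\sup_{x\in\mathbb R}|I-\mathcal N_0\partial_xK|(x,y,t)\le\int_\Omega\int_{\mathbb R}|a(\xi)|\,\big|\Phi-e^{-\nu\xi^2}\big|\,d\xi\,d|\mu|. \tag{16}
$$

The integrand is at most $C|\xi|^{3/2}e^{-\nu\xi^2/2}$, which is integrable because $|\mu|$ is finite.

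Let $(y,t)$ run through any sequence with $t\to\infty$ and $y/t^{5/4}\to0$. For fixed $(\xi,x',y',s)$ we have $\rho\to1$ and $\Delta\to0$, so $\Phi\to e^{-\nu\xi^2}$. By dominated convergence, the right side of (16) tends to $0$. Since the sequence was arbitrary, this and (14) prove (ii).

For (iii), let $W=|u-\mathcal N_0\partial_xK|$ and define

$$R=\big(W-E_0^p\,y^2t^{-13/4}\big)_+,$$

so that the required inequality holds. By (i), (4) and (12), we have $t^{7/4}W\le CE_0$ everywhere. Considering $|y|\le t$ and $|y|>t$ separately gives

$$
t^{7/4}\|R(t)\|_\infty\le t^{7/4}\sup_{x\in\mathbb R,\ |y|\le t}W+\big(CE_0-E_0^p\sqrt t\big)_+ .
$$

The first term tends to $0$ by (ii), and the second vanishes for large $t$. This completes the proof of the theorem. ∎

## 6. The exponent 5/4 is sharp

Remark 1.4 of [F] suggests that a different profile is needed once $|y|$ is of order $t^{3/4}$. Statement (ii) shows that the same profile persists beyond that scale. For odd $p$, the change occurs exactly at order $t^{5/4}$.

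**Proposition.** *Under the hypotheses of the theorem, let $p$ be odd and $u_0\neq0$. Then for every $c>0$, the conclusion of (ii) fails for $r(t)=ct^{5/4}$.*

*Proof.* Take $y=ct^{5/4}$, and choose $x=x(t)$ so that $\theta$ is constant. Now $\Delta\to\kappa s$, where $\kappa=\varepsilon c^2/4$. By (14), (15) and dominated convergence,

$$
t^{7/4}(u-\mathcal N_0\partial_xK)\longrightarrow\int_{\mathbb R}a(\xi)e^{-\nu\xi^2}m(\xi)\,e^{i\theta\xi}d\xi,
\qquad m(\xi)=\int_\Omega\big(e^{i\kappa s\xi}-1\big)\,d\mu.
$$

The function $F$ is continuous, nonnegative and not identically zero. So for $\xi\ne0$,

$$\operatorname{Re}m(\xi)=\int_\Omega\big(1-\cos(\kappa s\xi)\big)F\,dx'dy'ds>0.$$

The limit is therefore the Fourier transform of a nonzero integrable function, and it is nonzero for some $\theta$. ∎

## References

[CW] C. Cao and J. Wu, *Global regularity for the 2D MHD equations with mixed partial dissipation and magnetic diffusion*, Adv. Math. 226 (2011), 1803–1822; arXiv:0901.2908.

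[F] I. Fukuda, *Asymptotic profile of solutions to the Cauchy problem for the generalized Kadomtsev–Petviashvili equations with anisotropic dissipation in 2D*, arXiv:2603.00956 (2026).

[FH] I. Fukuda and H. Hirayama, *Large time behavior and optimal decay estimate for solutions to the generalized Kadomtsev–Petviashvili–Burgers equation in 2D*, arXiv:2208.11379 (2022).

[M] L. Molinet, *On the asymptotic behavior of solutions to the (generalized) Kadomtsev–Petviashvili–Burgers equations*, J. Differential Equations 152 (1999), 30–74.
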